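\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{\textbf{Sampling without replacement and the principal case of the
Frankl--F\"uredi conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $G$, denote by $\mu(G)$ the largest value that
the sum of the monomials $x_{i_1}\cdots x_{i_r}$, one for each edge
$\{i_1,\ldots,i_r\}$, attains on the standard simplex.

Suppose that $G$ has $\binom{t}{r}$ edges, where $t\geq r\geq2$ and $t$ is
real. We give a short proof that
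\[
\mu(G)\leq t^{-r}\binom{t}{r},
\]
with equality exactly when $t$ is an integer and $G$ is complete of order $t$,
apart from isolated vertices. Nikiforov proved the bound for $r\leq5$ and for
$t\geq4(r-1)(r-2)$, and Lu proved it in general.

Our argument applies the AM--GM inequality twice to one random edge.
\end{abstract}

\section{Introduction and main results}

Throughout, $r\geq2$, and $G$ is an $r$-uniform hypergraph, or
\emph{$r$-graph}, on $[n]:=\{1,\ldots,n\}$ with edge set $E$. Denote by
$\Delta^{n-1}$ the set of nonnegative vectors $\x=(x_1,\ldots,x_n)$ whose
entries sum to $1$, and put
\[
P_G(\x):=\sum_{\{i_1,\ldots,i_r\}\in E}x_{i_1}\cdots x_{i_r},
\qquad
\mu(G):=\max_{\x\in\Delta^{n-1}}P_G(\x).
\]
The parameter $\mu(G)$ goes back to Motzkin and Straus \cite{MoSt65} and is
known as the \emph{Lagrangian} or \emph{MS-index} of $G$. As in \cite{Nik18},
a vector $\x\in\Delta^{n-1}$ attaining the maximum is an \emph{eigenvector} to
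$\mu(G)$.

Write $\mu_r(m)$ for the largest MS-index of an $r$-graph with $m$ edges.
Frankl and F\"uredi \cite{FrFu89} conjectured that $\mu_r(m)$ is attained by
the first $m$ sets of size $r$ in colexicographic order. Gruslys, Letzter and
Morrison refuted this for every $r\geq4$ \cite{GLM1}, and confirmed it for
$r=3$ and large $m$ \cite{GLM2}. In the \emph{principal case}, where
$m=\binom{t}{r}$ for an integer $t$, the conjectured extremal graph is
complete. This case was settled by Talbot \cite{Tal02} for $r=3$, and by
Tyomkyn \cite{Tyo17} for $r\geq4$ and large $t$. Nikiforov \cite{Nik18}
proposed an extension of the principal case to all $m$:

\begin{conjecture}
\label{con}If $r\geq3$ and $m=\binom{t}{r}$ with real $t\geq r-1$, then
$\mu_r(m)\leq mt^{-r}$, and the two sides agree precisely when $t$ is an
integer.
\end{conjecture}

The main theorem of \cite{Nik18} states that Conjecture \ref{con} is true if
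$r\leq5$ or $t\geq4(r-1)(r-2)$. Its proof depends on estimates of elementary
symmetric functions, with separate calculations for $r=3,4,5$. Soon afterwards,
Lu \cite{Lu18} proved the whole conjecture. He used edge shifting, Lov\'asz's
form of the Kruskal--Katona theorem, a double induction on $r$ and $m$, and
several pages of derivative estimates for auxiliary functions. Another proof,
for large $t$, is given in \cite{GLM2}.

The purpose of this note is to prove Lu's result, and with it Nikiforov's, by
an argument that needs none of these tools and treats all $r$ and $t$ at once.
For $m=0$ we have $t=r-1$ and Conjecture \ref{con} is trivial, so we assume
that $m\geq1$, that is, $t\geq r$.

\begin{theorem}
\label{main}Let $r\geq2$, and let $G$ be an $r$-graph with $m=\binom{t}{r}$
edges, where $t\geq r$ is real. Then
\[
\mu(G)\leq mt^{-r}.
\]
Equality holds if and only if $t$ is an integer and $G$ consists of a complete
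$r$-graph of order $t$ and possibly some isolated vertices.
\end{theorem}

We obtain Theorem \ref{main} from two bounds in terms of the sum of the squared
entries of an eigenvector. One bound increases with this sum, the other
decreases, and they meet when the sum is $1/t$.

\begin{theorem}
\label{two}Let $r\geq2$, let $G$ be an $r$-graph with $m\geq1$ edges, and let
$\x$ be an eigenvector to $\mu(G)$. Put $q:=x_1^2+\cdots+x_n^2$. Then
$(r-1)q<1$, and
\begin{align}
\mu(G)&\leq mq^{r},\label{b1}\\
\mu(G)&\leq\frac{1}{r!}(1-q)(1-2q)\cdots(1-(r-1)q).\label{b2}
\end{align}
If equality holds in (\ref{b1}), then all nonzero entries of $\x$ equal $q$.
\end{theorem}

Both inequality (\ref{b1}) and the plan of playing two such bounds against each
other are due to Nikiforov \cite{Nik18}. He works with
$\sigma:=x_1^{x_1}\cdots x_n^{x_n}\leq q$, proving $\mu(G)\leq m\sigma^r$ for
every $r$, and proving (\ref{b2}) with $\sigma$ in place of $q$ if $r\leq5$ or
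the entries of $\x$ are small. The new ingredient here is (\ref{b2}), which is
stronger and holds without these restrictions.

The random edge in our proof comes from the entropic description of $\mu(G)$ by
Chao and Yu \cite{ChYu24}; see also Liu \cite[Section 2.3]{Liu25}, where its
marginals are computed. We use no entropy, but compare this edge directly with
a sample drawn without replacement.

Section \ref{bounds} contains the proof of Theorem \ref{two}, followed by some
comments on related methods. Theorem \ref{main} is deduced in Section
\ref{pfc}.

\section{\label{bounds}Two bounds on the MS-index}

We first recall the standard equations for an eigenvector $\x$ to $\mu(G)$
(see, e.g., \cite{FrRo84}). If $x_i$ and $x_j$ are positive, a small weight can
be moved between them in either direction, so maximality gives
$\partial P_G/\partial x_i=\partial P_G/\partial x_j$ at $\x$. The common value
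of these derivatives is $\sum_i x_i\,\partial P_G/\partial x_i=rP_G(\x)$. Hence
\begin{equation}
x_i\frac{\partial P_G(\x)}{\partial x_i}=r\mu(G)\,x_i
\qquad\text{for all }i\in[n].\label{eig}
\end{equation}

\subsection{Two elementary inequalities}

Both facts below are classical. The first is an instance of Jensen's
inequality.

\begin{proposition}
\label{amgm}If $Z_1,\ldots,Z_r$ are positive random variables on a finite
probability space, then
\[
\E\,\frac{1}{Z_1\cdots Z_r}\geq\frac{1}{\E Z_1\cdots\E Z_r}.
\]
Equality implies that $Z_k=\E Z_k$ with probability $1$ for every $k$.
\end{proposition}

\begin{proof}
Rescale so that $\E Z_k=1$ for every $k$. By the AM--GM inequality,
\[
Z_1+\cdots+Z_r+\frac{1}{Z_1\cdots Z_r}\geq r+1,
\]
with equality only if $Z_1=\cdots=Z_r=1$. Now take expectations.
\end{proof}

The second describes weighted sampling without replacement, also called
successive sampling \cite{Ros72}.

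\begin{proposition}
\label{samp}Let $\x\in\Delta^{n-1}$, and let $\Omega$ be a nonempty set of
sequences $(i_1,\ldots,i_r)$, each consisting of distinct indices with
$x_{i_1}\cdots x_{i_r}>0$. Then
\[
\sum_{(i_1,\ldots,i_r)\in\Omega}x_{i_1}\cdot\frac{x_{i_2}}{1-x_{i_1}}\cdots
\frac{x_{i_r}}{1-x_{i_1}-\cdots-x_{i_{r-1}}}\leq1.
\]
\end{proposition}

\begin{proof}
Draw $r$ indices one after another, each time choosing among the indices $i$
not yet drawn with probability proportional to $x_i$. This is possible because
$\x$ has at least $r$ positive entries. The term indexed by $(i_1,\ldots,i_r)$
is the probability of drawing exactly that sequence, and these events are
disjoint.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

\begin{proof}
Write $\mu:=\mu(G)>0$. Let $\Omega$ be the set of all sequences
$(i_1,\ldots,i_r)$ such that $\{i_1,\ldots,i_r\}\in E$ and
$x_{i_1}\cdots x_{i_r}>0$. Each edge has $r!$ orderings, so
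$|\Omega|\leq r!\,m$, and
\[
\mathbb{P}(i_1,\ldots,i_r):=\frac{x_{i_1}\cdots x_{i_r}}{r!\,\mu}
\]
is a probability distribution on $\Omega$. An edge containing $i$ has $(r-1)!$
orderings with $i$ in position $k$. Thus (\ref{eig}) gives
\begin{equation}
\mathbb{P}(i_k=i)=\frac{(r-1)!}{r!\,\mu}\,
x_i\frac{\partial P_G(\x)}{\partial x_i}=x_i.\label{marg}
\end{equation}
For $k=1,\ldots,r$, define the random variables
\[
X_k:=x_{i_k},\qquad Y_k:=1-x_{i_1}-\cdots-x_{i_{k-1}},
\]
where $Y_1=1$. The indices $i_1,\ldots,i_r$ are distinct, so $Y_k\geq X_k>0$.
By (\ref{marg}),
\[
\E X_k=q,\qquad\E Y_k=1-(k-1)q.
\]
In particular, $1-(r-1)q=\E Y_r>0$.

Proposition \ref{amgm}, applied to $X_1,\ldots,X_r$, gives
\[
\frac{1}{q^r}\leq\E\,\frac{1}{X_1\cdots X_r}=\frac{|\Omega|}{r!\,\mu}
\leq\frac{m}{\mu},
\]
which is (\ref{b1}). In case of equality, $X_1=q$ with probability $1$; by
(\ref{marg}), this means that $x_i=q$ whenever $x_i>0$.

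Proposition \ref{amgm}, applied to $Y_1,\ldots,Y_r$, and Proposition \ref{samp}
give
\[
\prod_{k=1}^{r}\frac{1}{1-(k-1)q}\leq\E\,\frac{1}{Y_1\cdots Y_r}
=\frac{1}{r!\,\mu}\sum_{\Omega}\prod_{k=1}^{r}
\frac{x_{i_k}}{1-x_{i_1}-\cdots-x_{i_{k-1}}}\leq\frac{1}{r!\,\mu},
\]
which is (\ref{b2}).
\end{proof}

\subsection{Closing remarks}

The following comments are not needed for the proof of Theorem \ref{main}.

The right side of (\ref{b2}) equals $q^r\binom{1/q}{r}$. Nikiforov
\cite{Nik18} showed that, for $r\geq3$, this is a \emph{lower} bound on the
$r$th elementary symmetric function $S_r(\x)$ whenever $\x\in\Delta^{n-1}$ and
$\max_i x_i<1/(r-1)$. His bound is strict unless the nonzero entries of $\x$
are equal. So (\ref{b2}) cannot be derived from $P_G(\x)\leq S_r(\x)$; it is
the identity (\ref{marg}) that makes $q$ usable.

Our starting point was Chao and Yu's entropy proof \cite[Section 4.1]{ChYu23}
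of Lov\'asz's form of the Kruskal--Katona theorem. They show that the
exponentiated conditional entropies of the successive vertices of a randomly
ordered edge drop by at least $1$ at each step. Combined with the entropic
description of $\mu(G)$ in \cite{ChYu24}, their argument leads to (\ref{b2})
with $\sigma$ in place of $q$, and so offers another route to Conjecture
\ref{con}. Proposition \ref{samp} replaces that chain of entropy inequalities
by the fact that probabilities of disjoint events sum to at most $1$.

\section{\label{pfc}Proof of Conjecture \ref{con}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mu(G)\geq mt^{-r}$, and let $\x$ and $q$ be as in Theorem
\ref{two}. By (\ref{b1}), we have $q\geq1/t$. If $q>1/t$, then $0<1-kq<1-k/t$
for $k=1,\ldots,r-1$, and (\ref{b2}) gives
\[
\mu(G)<\frac{1}{r!}\left(1-\frac{1}{t}\right)\cdots
\left(1-\frac{r-1}{t}\right)=mt^{-r},
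\]
a contradiction. Hence $q=1/t$, and (\ref{b1}) shows that $\mu(G)=mt^{-r}$.
This proves the inequality.

Moreover, equality now holds in (\ref{b1}), so every nonzero entry of $\x$ is
$1/t$. Thus $t$ is an integer, and the support of $\x$ has $t$ vertices. Each
edge inside the support contributes $t^{-r}$ to $P_G(\x)=mt^{-r}$, and the
other edges contribute nothing. Therefore all $m=\binom{t}{r}$ edges lie in the
support, and they form a complete $r$-graph of order $t$.

Conversely, if $G$ contains a complete $r$-graph of order $t$, then assigning
weight $1/t$ to each of its vertices shows that $\mu(G)\geq mt^{-r}$.
\end{proof}

Taking $G$ with $\mu(G)=\mu_r(m)$ in Theorem \ref{main} gives the inequality in
Conjecture \ref{con}, and shows that it is strict unless $t$ is an integer. For
integer $t$, the complete $r$-graph of order $t$ gives equality.

\end{document}
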